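\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ln}{Ln}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\KK{\mathbb K}
\def\ii{\mathrm{i}}
\def\la{\lambda}
\def\om{\omega}
\def\ka{\kappa}
\def\vep{\varepsilon}

\begin{document}
\title{Eigenvalue branches and the logarithmic chains of resonances of point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Albeverio and Karabash: up to a finite set, the resonances of a Schr\"odinger operator with $N\ge2$ point interactions in $\RR^3$ form finitely many sequences with logarithmic asymptotics. The original proof rests on the theory of zeros of exponential polynomials. We instead factor the characteristic determinant in a half-plane, using the eigenvalues of the interaction matrix, and find the zeros of each factor by the contraction principle. The same argument shows that the multiplicity of the smallest leading parameter is the rank of the diameter graph of the interaction centers.
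\end{abstract}

{\small\noindent MSC-classes: 35B34, 35J10, 30C15, 81Q80, 05C50

\tableofcontents}

\section{Introduction}

\subsection{Aim of the paper and earlier work}

Let $H_{a,Y}$ be the Schr\"odinger operator in $L^2(\RR^3)$ with point interactions at the points of $Y=\{y_j\}_{j=1}^N$, $N\ge2$, and with strength parameters $a\in\CC^N$. Its resonances are the zeros of an explicit $N\times N$ determinant. They form a multiset $\Sigma(H_{a,Y})$.

Albeverio and H{\o}egh-Krohn \cite{AH84} found logarithmic sequences of resonances for two centers and for an equilateral triangle. See also \cite[Appendix A]{Z01}, which we know through the account in \cite{DMW}. Lipovsk\'y and Lotoreichik \cite{LL17} obtained the asymptotics of the counting function for arbitrary $Y$. The complete description is due to Albeverio and Karabash \cite[Theorem 3.4]{AK19}. Apart from finitely many points, $\Sigma(H_{a,Y})$ consists of at most $2N$ sequences of the form
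\[
\pm2\pi\mu t-\ii\mu\Ln t+C+o(1),\qquad t\in\NN,\quad t\to+\infty,
\]
and the smallest of the leading parameters $\mu>0$ equals $1/\diam Y$.

The proof in \cite{AK19} expands the determinant over all permutations, controls the cancellations, and builds the distribution diagram of the resulting exponential polynomial. The sequences are then supplied by Bellman and Cooke \cite[Lemma 12.4, Theorems 12.6--12.8 and 12.10]{BC63}, as part of a theory that goes back to P\'olya (see the survey \cite{L31}). We know of no other proof. Logarithmic strings of resonances have since been studied in other models by microlocal methods \cite{HW}, by Newton polygons \cite{DMW}, and by an indicator function \cite{C26}.

Our aim is to prove the whole theorem, for all $a$ and $Y$, without any result on zeros of exponential polynomials.

\subsection{Outline of the method and results}

In the variable $s=\ii z$ the characteristic determinant is $\det(sI+B(s))$, where the entries of $B(s)$ are constants and exponentials. We show that in a right half-plane the eigenvalues $\la_l(s)$ of $B(s)$ are holomorphic, and that each nonzero one is asymptotic to a single exponential (Lemma \ref{l:roots}). Hence the determinant is \emph{exactly} the product of the $N$ holomorphic functions $s+\la_l(s)$. After taking logarithms, $s+\la_l(s)=0$ becomes a fixed point equation for a contraction, so each growing eigenvalue yields two sequences of zeros (Lemma \ref{l:chain}). Theorem \ref{t:main} follows, and it also gives a formula for the multiplicity of the smallest $\mu$. Section \ref{s:geom}, which is not needed for the proof, explains how to compute the parameters. Section \ref{s:dis} compares the two proofs.

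The ingredients have precedents. Lemma \ref{l:roots} is the leading-term case of the Newton--Puiseux expansion; roots of polynomials whose coefficients are exponential sums were studied much more fully by Ritt \cite{R29}. Taking logarithms and iterating is the classical way to solve equations like $se^s=c$ \cite[Chapter 2]{dB58}, and a related device is applied to branches of algebraic functions in \cite{AKM}. Eigenvalues of the Green matrix are a familiar tool in the physics of point scatterers \cite{RMO00}. The closest argument we know is in \cite{DMW}, where the resonance equation for three equally spaced semiclassical $\delta$-potentials on the line is split into two scalar equations by the quadratic formula. Our contribution is to make such a splitting the whole proof, for every configuration.

\medskip\noindent\textbf{Notation.}
$\Ln$ is the principal logarithm, with $\im\Ln\in(-\pi,\pi]$. We put $\Pi_R:=\{s\in\CC:\re s>R\}$. A property holds \emph{eventually} if it holds in $\Pi_R$ for some $R>0$. For functions of $s$, limits and the symbols $\sim$ and $O(1)$ refer to $\re s\to+\infty$ and are \emph{uniform in} $\im s$. Unions of multisets add multiplicities.

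\section{Point interactions and their interaction matrix}

Let $y_1,\dots,y_N\in\RR^3$ be distinct, $N\ge2$, and let $a\in\CC^N$. The construction of $H_{a,Y}$ can be found in \cite{AGHH,AK17}. We need only the definition of its resonances, which is the same as in \cite{AK19}: $\Sigma(H_{a,Y})$ is the multiset of zeros of the entire function $\det\Gamma_{a,Y}(z)$, where
\[
[\Gamma_{a,Y}(z)]_{jj}=a_j-\frac{\ii z}{4\pi},\qquad
[\Gamma_{a,Y}(z)]_{jj'}=-\frac{e^{\ii z|y_j-y_{j'}|}}{4\pi|y_j-y_{j'}|}\quad(j\ne j').
\]
Define the \emph{interaction matrix} $B(s)$ by
\[
B_{jj}(s):=-4\pi a_j,\qquad B_{jj'}(s):=\frac{e^{s|y_j-y_{j'}|}}{|y_j-y_{j'}|}\quad(j\ne j').
\]
Then $-4\pi\Gamma_{a,Y}(-\ii s)=sI+B(s)$. So the resonances, with their multiplicities, are the points $k=-\ii s$, where $s$ runs through the zeros of
\[
D(s):=\det(sI+B(s)).
\]

Put $d:=\diam Y$. The \emph{diameter graph} of $Y$ joins two centers when their distance is $d$. Let $A$ be its adjacency matrix, so $A_{jj'}=1$ if $|y_j-y_{j'}|=d$ and $A_{jj'}=0$ otherwise. Looking at the entries, we see that
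\begin{equation}\label{e:limit}
e^{-sd}B(s)\to A/d .
\end{equation}

\section{Chains of resonances from eigenvalue branches}

\subsection{Splitting of the characteristic polynomial}

An \emph{exponential sum} is a finite sum $\sum c_me^{b_ms}$ with $c_m\in\CC$ and $b_m\in\RR$. Quotients of exponential sums form a field $\KK$ of meromorphic functions. We use two simple facts.
\begin{itemize}
\item[(F1)] Every nonzero $f\in\KK$ is eventually holomorphic and zero-free, and $f(s)\sim ce^{bs}$ for some $c\ne0$ and $b\in\RR$. Indeed, in a nonzero exponential sum the term with the largest exponent dominates.
\item[(F2)] If $f$ is eventually continuous, $S\subset\CC$ is finite, and $\dist(f(s),S)\to0$, then $f$ tends to a point of $S$. Indeed, for large $R$ the connected set $f(\Pi_R)$ lies in a union of small disjoint discs around the points of $S$, hence in one of them.
\end{itemize}

\begin{lem}\label{l:roots}
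Let $P(s,X)=\sum_{m=0}^Np_m(s)X^m$ with $p_m\in\KK$ and $p_N=1$. Then eventually
\[
P(s,X)=\prod_{l=1}^N(X-\la_l(s)),
\]
where each $\la_l$ is holomorphic and either $\la_l\equiv0$ or $\la_l(s)\sim\om_le^{\ka_ls}$ with $\om_l\in\CC\setminus\{0\}$, $\ka_l\in\RR$.
\end{lem}

\begin{proof}
Treating the monic irreducible factors of $P$ in $\KK[X]$ separately, we may assume that $P$ is irreducible and $P\ne X$. Then $p_0$ is a nonzero element of $\KK$, and so is the discriminant of $P$, because $\KK$ has characteristic zero. By (F1), in some $\Pi_R$ the coefficients are holomorphic and the roots of $P(s,\cdot)$ are nonzero and simple. The roots are therefore locally holomorphic. Since $\Pi_R$ is simply connected, they form $N$ holomorphic functions. Let $\la$ be one of them.

Below, $m$ and $n$ run over the indices of the nonzero coefficients, and $p_m\sim c_me^{b_ms}$ as in (F1). The terms $p_m(s)\la(s)^m$ add up to zero, so at each point $s$ the two largest differ in modulus by a factor of at most $N$. Taking logarithms, we find that eventually
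\begin{equation}\label{e:balance}
\min_{m\ne n}\left|\frac{\Ln|\la(s)|}{\re s}-\frac{b_n-b_m}{m-n}\right|\le\frac{C}{\re s}
\end{equation}
with a constant $C$. By (F2), $\Ln|\la(s)|/\re s$ tends to one of the numbers $(b_n-b_m)/(m-n)$; call it $\ka$. The minimum in \eqref{e:balance} is then eventually attained at $\ka$. Thus $w(s):=e^{-\ka s}\la(s)$ satisfies $\Ln|w(s)|=O(1)$.

Put
\begin{equation}\label{e:q}
h:=\max_m(b_m+m\ka),\qquad q_\ka(X):=\sum_{m:\ b_m+m\ka=h}c_mX^m\not\equiv0 .
\end{equation}
Dividing $P(s,e^{\ka s}w(s))=0$ by $e^{hs}$ and using that $w$ is bounded, we get $q_\ka(w(s))\to0$. By (F2), $w$ tends to a root $\om$ of $q_\ka$. Finally, $\om\ne0$ because $\Ln|w|=O(1)$.
\end{proof}

\subsection{The zeros of one factor}

\begin{lem}\label{l:chain}
Let $\la$ be eventually holomorphic and $\la(s)\sim\om e^{s/\mu}$, where $\om\ne0$ and $\mu>0$. For every sufficiently large $R$, the zeros of $s+\la(s)$ in $\Pi_R$ are simple. Apart from finitely many, they form two sequences $\{s_t^\pm\}_{t\ge t_0}$ with
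\begin{equation}\label{e:s}
s_t^\pm/\mu=\pm\ii(2\pi t-\pi/2)+\Ln(2\pi\mu t)-\Ln\om+o(1),\qquad t\to+\infty .
\end{equation}
\end{lem}

\begin{proof}
The function $\vep(s):=\Ln\bigl(\la(s)e^{-s/\mu}/\om\bigr)$ is eventually holomorphic and tends to $0$. By Cauchy's estimate, $\vep'\to0$ too. Hence, for large $R>0$, the function
\[
g(s):=\mu\bigl(\Ln s-\Ln\om-\vep(s)\bigr)
\]
satisfies $|g'|\le1/2$ in $\Pi_R$. As $\Pi_R$ is convex, $g$ is $1/2$-Lipschitz there. Since
\[
s+\la(s)=s\bigl(1+e^{(s-g(s))/\mu}\bigr),
\]
the zeros in $\Pi_R$ are exactly the solutions of the equations
\begin{equation}\label{e:fix}
s=g(s)+\ii\pi\mu p,\qquad p\text{ an odd integer}.
\end{equation}
They are simple because $g'\ne1$. Each zero determines its $p$, and by the Lipschitz bound each $p$ gives at most one zero.

It remains to solve \eqref{e:fix} for large $|p|$. Put
\[
\sigma_p:=\ii\pi\mu p+\mu\Ln(\ii\pi\mu p)-\mu\Ln\om .
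\]
As $|p|\to\infty$, we have $\re\sigma_p\to+\infty$ and $\sigma_p/(\ii\pi\mu p)\to1$. So the disc $|s-\sigma_p|\le1$ lies in $\Pi_R$ for large $|p|$, and uniformly on this disc
\[
g(s)+\ii\pi\mu p-\sigma_p=\mu\bigl(\Ln s-\Ln(\ii\pi\mu p)-\vep(s)\bigr)\to0 .
\]
Thus the contraction $s\mapsto g(s)+\ii\pi\mu p$ maps the disc into itself, and its fixed point is $\sigma_p+o(1)$. For $p=\pm(2t-1)$ this is \eqref{e:s}, because $\Ln(\ii\pi\mu p)=\Ln(2\pi\mu t)\pm\ii\pi/2+o(1)$.
\end{proof}

\subsection{The decomposition theorem}

Statements (i)--(iv) below are \cite[Theorem 3.4]{AK19}. Statement (v) is a by-product of the proof.

\begin{thm}\label{t:main}
Let $N\ge2$ and $a\in\CC^N$. There are $M,t_0\in\NN$, numbers $\mu_n>0$, $r_n\in\NN$, $\om_{n,j}\in\CC\setminus\{0\}$, and sequences $\mathcal K^\pm_{n,j}=\{k^\pm_{n,j,t}\}_{t\ge t_0}$, where $1\le n\le M$ and $1\le j\le r_n$, with the following properties.
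\begin{itemize}
\item[(i)] The multiset $\Sigma(H_{a,Y})$ is the union of all the sequences $\mathcal K^\pm_{n,j}$ and a finite, possibly empty, multiset $\mathcal K_0$.
\item[(ii)] As $t\to+\infty$,
\[
\frac{k^\pm_{n,j,t}}{\mu_n}=\pm2\pi t-\ii\Ln t\mp\frac\pi2-\ii\Ln(2\pi\mu_n)+\ii\Ln\om_{n,j}+o(1).
\]
\item[(iii)] $\mu_1>\dots>\mu_M=1/\diam Y$.
\item[(iv)] $1\le M\le N-1$ and $2\le r_M\le\sum_{n=1}^Mr_n\le N$.
\item[(v)] $r_M=\rank A$, and $\om_{M,1},\dots,\om_{M,r_M}$ are the nonzero eigenvalues of $A/\diam Y$, counted with multiplicity.
\end{itemize}
\end{thm}

\begin{proof}
Apply Lemma \ref{l:roots} to $P(s,X)=\det(XI-B(s))$, and put $\ka_l:=-\infty$ if $\la_l\equiv0$. The $\la_l(s)$ are the eigenvalues of $B(s)$, so for large $R$
\begin{equation}\label{e:prod}
D(s)=\prod_{l=1}^N(s+\la_l(s)),\qquad s\in\Pi_R .
\end{equation}
List the distinct positive values of $\ka_l$ as $1/\mu_1<\dots<1/\mu_M$. Let $r_n$ be the number of indices $l$ with $\ka_l=1/\mu_n$, and relabel the corresponding $\om_l$ as $\om_{n,1},\dots,\om_{n,r_n}$.

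\emph{Proof of (iii)--(v).} By \eqref{e:limit}, the eigenvalues $e^{-sd}\la_l(s)$ of $e^{-sd}B(s)$ are eventually bounded. Hence $\ka_l\le d$, and $e^{-sd}\la_l(s)$ tends to $\om_l$ if $\ka_l=d$ and to $0$ otherwise. Passing to the limit in the characteristic polynomial, we see that these $N$ limits are the eigenvalues of $A/d$. The matrix $A$ is real symmetric, nonzero, and has trace zero. So it has exactly $\rank A$ nonzero eigenvalues, and $\rank A\ge2$. This gives $M\ge1$, (iii), (v), and $r_M\ge2$. It follows that $M+1\le\sum r_n\le N$, which completes (iv).

\emph{Proof of (i) and (ii).} Take $R$ large. If $\ka_l\le0$, then $\la_l$ is eventually bounded, and $s+\la_l(s)$ has no zeros in $\Pi_R$. If $\ka_l>0$, the zeros of this factor in $\Pi_R$ are given by Lemma \ref{l:chain} with $\mu=1/\ka_l$; we may use the same $t_0$ for all $l$. By \eqref{e:prod}, the multiset of zeros of $D$ in $\Pi_R$ is the union of the zeros of the factors.

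In the remaining half-plane $\re s\le R$, the norm $\|B(s)\|$ is bounded by a constant $C$. So $sI+B(s)$ is invertible there when $|s|>C$, and the entire function $D$ has only finitely many zeros in this half-plane. Putting $k=-\ii s$ proves (i) and turns \eqref{e:s} into (ii).
\end{proof}

\section{The parameters and the geometry of $Y$}\label{s:geom}

The parameters can be computed without finding the eigenvalues. For $\ka>0$, let $h$ and $q_\ka$ be given by \eqref{e:q} for the whole polynomial $P(s,X)=\det(XI-B(s))$.

\begin{prop}
The polynomial $q_\ka$ has nonzero roots if and only if $\ka=1/\mu_n$ for some $n$. In that case they are $\om_{n,1},\dots,\om_{n,r_n}$, counted with multiplicity.
\end{prop}

\begin{proof}
By definition, $e^{-hs}P(s,e^{\ka s}X)\to q_\ka(X)$. On the other hand, the factor $e^{\ka s}X-\la_l(s)$, divided by $e^{\max(\ka,\ka_l)s}$, tends to $X$, $X-\om_l$, or $-\om_l$ according as $\ka_l<\ka$, $\ka_l=\ka$, or $\ka_l>\ka$. Both normalizations of $P(s,e^{\ka s}X)$ have nonzero polynomial limits, so their exponents agree. Hence $q_\ka(X)=cX^\nu\prod_{l:\,\ka_l=\ka}(X-\om_l)$ with $c\ne0$ and $\nu\ge0$.
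\end{proof}

The exponential polynomial studied in \cite{AK19} is $D(-\zeta)=(-1)^N\sum_mp_m(-\zeta)\zeta^m$. The terms selected by $q_{1/\mu}$ are those on the supporting line of slope $\mu$ of its distribution diagram. Thus our $\mu_n$, $r_n$, and $\om_{n,j}$ are the same as in \cite{AK19}.

The number $r_M$ fixes the density of the resonances closest to $\RR$. Sufficient conditions for $r_M>2$ are given in \cite[Section 5]{AK19}. Theorem \ref{t:main}~(v) and a well-known fact about graphs of rank two give a criterion.

\begin{cor}
$r_M=2$ if and only if the diameter graph of $Y$, with its isolated vertices removed, is complete bipartite.
\end{cor}

\begin{proof}
A complete bipartite graph has rank $2$. Conversely, let $\rank A=2$ and $A_{uv}=1$. The rows $u$ and $v$ are independent, so they span all the rows. Comparing the entries in columns $u$ and $v$ gives $A_{jj'}=A_{jv}A_{uj'}+A_{ju}A_{vj'}$. Taking $j'=j$ shows that $u$ and $v$ have disjoint sets of neighbors. The same formula then says that the edges are exactly the pairs with one end in each of these sets.
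\end{proof}

\begin{ex}
For the vertices of a Platonic solid, the diameter graph is the complete graph $K_4$ or a perfect matching. Hence $r_M=N$ and $M=1$. For the vertices of a sufficiently tall regular pyramid with $N\ge4$, the diameter graph is a star. Hence $r_M=2$, although $Y$ has $2(N-1)$ symmetries. So a large symmetry group alone does not force $r_M>2$.
\end{ex}

\section{Discussion of the method}\label{s:dis}

The proof through \cite{BC63} has three stages. One first studies cancellations in the expanded determinant to determine the last slope of the diagram. One then divides the plane into regions with different dominant terms, which confines the zeros to logarithmic strips. Finally, one locates and counts the zeros in each strip by comparison with a truncated function.

Here the first stage is replaced by the limit \eqref{e:limit}. The other two do not arise, because \eqref{e:prod} is an identity in a whole half-plane and \eqref{e:fix} labels the zeros of each factor by integers. Coinciding or colliding chains need no separate treatment, since they belong to different factors. What remains of the diagram is the comparison \eqref{e:balance} of two terms.

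Lemmas \ref{l:roots} and \ref{l:chain} are not tied to point interactions. Let $F(s)=\sum_{m=0}^Nf_m(s)s^m$, where the $f_m$ are exponential sums and $f_N\ne0$. Lemma \ref{l:roots} with $p_m=(-1)^{N-m}f_m/f_N$ shows that eventually $F(s)=f_N(s)\prod_l(s+\la_l(s))$. So for large $R$ the zeros of $F$ in $\Pi_R$ consist of a finite multiset and at most $N$ pairs of sequences \eqref{e:s}. Resonances of quantum graphs are zeros of such functions \cite{DEL10}, so this also recovers the logarithmic sequences of \cite[Section 6]{AK19}. The method says nothing about the resonances of a graph that stay in a horizontal strip.

\end{document}
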